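\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Occ}{\textnormal{\textsc{Occ}}}
\newcommand{\Adm}{\textnormal{\textsc{Adm}}}
\newcommand{\Prod}{\textnormal{\textsc{Prod}}}
\newcommand{\Rank}{\textnormal{\textsc{Rank}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The Rank of an Automatic Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{rank} of a right-infinite word is the least number of finite words
from which it can be built by concatenation. Bell and Shallit proved that one
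can decide whether a $k$-automatic word has rank two. We give a short proof of
their theorem. The same argument works for every rank, so the rank of a
$k$-automatic word is computable.
\end{abstract}

\section{Introduction}

Fix an integer $k\ge 2$. An infinite word $\x=\x[0]\x[1]\x[2]\cdots$ over a
finite alphabet $A$ is \emph{$k$-automatic} if some deterministic finite
automaton with output (DFAO) returns $\x[n]$ after reading the base-$k$ digits
of $n$. The standard reference on these sequences is \cite{AS}.

The \emph{rank} of $\x$ is the least cardinality of a set $X$ of nonempty words
such that $\x$ is an infinite product of elements of $X$. It is at most $|A|$,
and it equals one exactly when $\x$ is purely periodic. Questions about the
periodicity of automatic sequences have long been known to be decidable; see
Honkala \cite{Hon}. Bell and Shallit \cite[Theorem~1.1]{BS} proved that having
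rank two is decidable as well, and they left open the corresponding questions
for higher ranks and for arbitrary suffixes of $\x$. We prove their theorem in
the following stronger form.

\begin{thm}\label{thm:main}
There is an algorithm that, given $k\ge 2$ and a DFAO generating a
$k$-automatic sequence $\x$, computes the rank of $\x$. In particular, it is
decidable whether $\x$ has rank two.
\end{thm}

The proof in \cite{BS} uses a computable bound on the powers of those factors
that have bounded exponent, the finiteness of the set of primitive factors of
unbounded exponent, a linear bound on first occurrences of factors, and a case
analysis of overlaps. It then runs two different procedures, according to
whether one of the two words sought has unbounded exponent. We need none of
this. We express the rank by first-order sentences that do not depend on $\x$,
and we use automaticity only to evaluate those sentences.

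All of the combinatorics lies in the next result, which we prove by assigning
weights to words and looking at a prefix of largest weight.

\begin{thm}\label{thm:defect}
Let $Y$ be a finite nonempty set of nonempty words, and let $y,z$ be words with
$yz\in Y^*$. Suppose that, for every $w\in Y$, the word $z$ has a prefix in
$Y^*w$. Then there is a set $B$ of at most $|Y|$ nonempty words such that
$Y\cup\{y,z\}\subseteq B^*$.
\end{thm}

Several of our ideas have earlier sources. The plan of choosing words of least
total length, and then showing that their products cannot occur out of step,
comes from \cite[\S\S5--6]{BS}. Theorem~\ref{thm:defect} is a variant of the
defect theorem \cite{BPPR}, and its proof begins with the usual passage to a
smallest enclosing monoid; for a variant about bi-infinite words, see
\cite{KMP}. The closest result we know is due to Castiglione, Fici, and Restivo
\cite[Theorem~11]{CFR}, who showed by a case analysis that if $\{u,v\}$ is the
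basis of a maximal two-generated submonoid, then $uv$ has no internal
occurrence in a word of $\{u,v\}^3$. Choosing weights so that given words have
sum zero, and then studying the sums of prefixes, is a method of Saarela
\cite{Saa1,Saa2}. Our formulas are modelled on the argument, going back to
Sch\"utzenberger \cite{Sch}, that the star of a star-free prefix code with
bounded synchronization delay is star-free. None of these results is used in
the proofs below.

We set up terminology in \S2 and construct the formulas in \S3. In \S4 we prove
Theorem~\ref{thm:defect} and apply it to sets of least total length. In \S5 we
deduce Theorem~\ref{thm:main}, together with its analogue for suffixes.

\section{Notation and definitions}

For a set $Y$ of nonempty words, $Y^*$ is the set of finite products of
elements of $Y$, including the empty word, and $Y^\omega$ is the set of
infinite products. If $Y$ is finite, then $|Y|$ is its cardinality and
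$\|Y\|=\sum_{w\in Y}|w|$ is its \emph{total length}. A prefix or suffix of a
word may be empty, and may be the whole word. For $m\le n$ we write $\x[m..n)$
for the word $\x[m]\cdots\x[n-1]$.

\begin{defn}
Let $Y$ be a finite nonempty set of nonempty words. A word $z$ is
\emph{$Y$-admissible} if, for each $w\in Y$, either $z\in(Y\setminus\{w\})^*$
or $z$ has a prefix in $(Y\setminus\{w\})^*w$. The set $Y$ is \emph{rigid} if
every $Y$-admissible suffix of a word of $Y^*$ belongs to $Y^*$.
\end{defn}

Every word of $Y^*$ is $Y$-admissible, because a factorization either avoids
$w$ or uses it for a first time. The definition of admissibility involves only
the stars of proper subsets of $Y$, and this is what will allow an induction.

\section{First-order logic}

By a \emph{formula} we mean a first-order formula whose variables range over
$\N$, built from addition, order, equality, and comparisons $\x[p]=\x[q]$. The
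one fact we need about automatic sequences is the classical
B\"uchi--Bruy\`ere theorem; see \cite{BHMV}, and \cite{CRS} for its use in this
form.

\begin{thm}\label{thm:logic}
Given a DFAO generating a $k$-automatic sequence $\x$ and a formula $\varphi$,
one can construct a finite automaton accepting the base-$k$ representations of
the tuples that satisfy $\varphi$. If $\varphi$ has no free variables, one can
decide whether it is true.
\end{thm}

We now describe products of $t$ unknown factors of $\x$ by a formula.

\begin{prop}\label{prop:formula}
Given $t\ge1$, one can construct a formula $\Prod(m,n)$, with further free
variables $i_1,r_1,\ldots,i_t,r_t$, that has the following properties. Let $\x$
be any infinite word, give the further variables values with
$r_1,\ldots,r_t>0$, and put $w_j=\x[i_j..i_j+r_j)$ and $X=\{w_1,\ldots,w_t\}$.
\begin{itemize}
\item[(a)] If $\Prod(m,n)$ holds, then $m\le n$ and $\x[m..n)\in X^*$.
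\item[(b)] If the $w_j$ are distinct and every nonempty subset of $X$ is rigid,
then the converse of (a) holds too.
\end{itemize}
\end{prop}

\begin{proof}
The formula
\[
\Occ_j(p,q):=(q=p+r_j)\ \wedge\
\forall h\,\bigl(h<r_j\Rightarrow \x[p+h]=\x[i_j+h]\bigr)
\]
says that $\x[p..q)=w_j$. Put $\Prod_\emptyset(m,n):=(m=n)$, and for nonempty
$J\subseteq\{1,\ldots,t\}$ define recursively
\begin{align*}
\Adm_J(m,n):={}&\bigwedge_{j\in J}\Bigl(\Prod_{J\setminus\{j\}}(m,n)\\
&\qquad\vee\ \exists p,q\,\bigl(q\le n\wedge\Prod_{J\setminus\{j\}}(m,p)
   \wedge\Occ_j(p,q)\bigr)\Bigr),\\[1ex]
\Prod_J(m,n):={}&\Adm_J(m,n)\ \wedge\
   \forall p\,\Bigl(\bigl(m\le p<n\wedge\Adm_J(p,n)\bigr)\\
&\qquad\Rightarrow\ \exists q\,\bigl(\Adm_J(q,n)\wedge
   \textstyle\bigvee_{j\in J}\Occ_j(p,q)\bigr)\Bigr).
\end{align*}
We take $\Prod=\Prod_{\{1,\ldots,t\}}$. We prove by induction on $|J|$ that (a)
and (b) hold for $\Prod_J$, with $Y=\{w_j:j\in J\}$ in place of $X$. This is
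clear for $J=\emptyset$, so let $J$ be nonempty.

(a) By induction, $\Adm_J(p,n)$ implies $p\le n$. Suppose that $\Prod_J(m,n)$
holds. Then $\Adm_J(m,n)$ holds, and from any position $p$ with $m\le p<n$ and
$\Adm_J(p,n)$ we can read a word of $Y$ and arrive at a position $q>p$ with
$\Adm_J(q,n)$. Starting at $m$ and repeating this step, we reach $n$. Hence
$\x[m..n)\in Y^*$.

(b) By induction, and because the $w_j$ are distinct, $\Adm_J(p,n)$ holds
exactly when $p\le n$ and $\x[p..n)$ is $Y$-admissible. Suppose that $m\le n$
and $\x[m..n)\in Y^*$. Then $\Adm_J(m,n)$ holds. If $m\le p<n$ and
$\Adm_J(p,n)$ holds, then $\x[p..n)\in Y^*$, since $Y$ is rigid. So there is a
position $q$ with $\x[p..q)\in Y$ and $\x[q..n)\in Y^*$, and the latter
condition gives $\Adm_J(q,n)$. Thus $\Prod_J(m,n)$ holds.
\end{proof}

\section{Combinatorial lemmas}

Our aim in this section is to show that the hypothesis of
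Proposition~\ref{prop:formula}(b) can always be arranged.

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Call a submonoid $M$ of $A^*$ \emph{closed} if $g\in M$ and $gh\in M$ imply
$h\in M$. The monoid $A^*$ is closed, and so is any intersection of closed
submonoids. Hence there is a smallest closed submonoid $M$ containing
$Y\cup\{y\}$. It contains $y$ and $yz$, and therefore $z$.

Let $B$ consist of the nonempty words of $M$ that have no shorter nonempty
prefix in $M$. Each nonempty word of $M$ has exactly one prefix in $B$, and
deleting that prefix leaves a word of $M$. So $M=B^*$, and factorization over
$B$ is unique. It remains to show that $|B|\le|Y|$.

Suppose that $B$ has more than $|Y|$ elements. By unique factorization, any
assignment of real weights to the elements of $B$ extends to a map
$\lambda\colon M\to\R$ with $\lambda(gh)=\lambda(g)+\lambda(h)$. The conditions
\[
\lambda(w)=0\qquad(w\in Y)
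\]
are $|Y|$ homogeneous linear equations in more than $|Y|$ unknowns, so they
have a nonzero solution $\lambda$. The words of weight zero then form a closed
submonoid that contains $Y$ and is strictly smaller than $M$. By the choice of
$M$, this submonoid does not contain $y$. Replacing $\lambda$ by $-\lambda$ if
necessary, we have $\lambda(y)>0$.

Among the finitely many words of $M$ that are prefixes of words of $Y$, choose
$s$ of largest weight. By hypothesis, $z$ has a prefix $gs$ with $g\in Y^*$.
Then $ygs$ is a prefix of $yz\in Y^*$, so
\[
ygs=g's',
\]
where $g'\in Y^*$ and $s'$ is a prefix of a word of $Y$. Since $M$ is closed,
$s'\in M$. But $\lambda(g)=\lambda(g')=0$, and so
$\lambda(s')=\lambda(y)+\lambda(s)>\lambda(s)$. This contradicts the choice
of~$s$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\x$ be an infinite word of rank $t$. Among the sets $X$ of $t$ nonempty
words with $\x\in X^\omega$, choose one of least total length. Then every
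nonempty subset $Y$ of $X$ is rigid.
\end{lemma}

\begin{proof}
Let $yz\in Y^*$, where $z$ is $Y$-admissible. We must show that $z\in Y^*$.
This is immediate if $z\in(Y\setminus\{w\})^*$ for some $w\in Y$. Otherwise
Theorem~\ref{thm:defect} applies, and gives a set $B$ of at most $|Y|$ nonempty
words with $Y\cup\{z\}\subseteq B^*$. It is enough to prove that $B=Y$.

Fix a factorization over $B$ of each word of $Y$, and let $B_0$ be the set of
words of $B$ that are used. The set $X'=(X\setminus Y)\cup B_0$ satisfies
$\x\in(X')^\omega$, so
\[
t\le|X'|\le t-|Y|+|B_0|\le t.
\]
Hence $B_0=B$, $|B|=|Y|$, and $|X'|=t$. The choice of $X$ now gives
$\|X\|\le\|X'\|$, and so $\|Y\|\le\|B\|$. Each word of $B$ is used at least
once in our factorizations, and this inequality forces each to be used exactly
once. The $|Y|$ words of $Y$ have therefore been cut into $|Y|$ pieces in all.
So each of them is a single piece, and $Y=B$.
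\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t\ge1$, take the formula $\Prod$ of Proposition~\ref{prop:formula} and
form the sentence
\[
\Rank_t:=\exists i_1,r_1,\ldots,i_t,r_t\ \Bigl(\bigwedge_{j=1}^t r_j>0\ \wedge\
\forall m\,\exists n\,\bigl(n>m\wedge\Prod(0,n)\bigr)\Bigr).
\]
We claim that the rank of any infinite word $\x$ over $A$ is the least $t$ for
which $\Rank_t$ is true.

Suppose that $\Rank_t$ is true. By Proposition~\ref{prop:formula}(a), there is
a set $X$ of at most $t$ nonempty words such that infinitely many prefixes of
$\x$ lie in $X^*$. The finite sequences of elements of $X$ whose product is a
prefix of $\x$ thus form an infinite, finitely branching tree. By K\"onig's
lemma this tree has an infinite branch. So $\x\in X^\omega$, and the rank of
$\x$ is at most $t$.

Suppose next that $\x$ has rank $t$, and choose $X=\{w_1,\ldots,w_t\}$ as in
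Lemma~\ref{lem:rigid}. Each $w_j$ occurs in $\x$, since otherwise it could be
discarded, so we may write $w_j=\x[i_j..i_j+r_j)$. By Lemma~\ref{lem:rigid} and
Proposition~\ref{prop:formula}(b), $\Prod(0,n)$ holds for each of the
infinitely many $n$ with $\x[0..n)\in X^*$. Hence $\Rank_t$ is true, and the
claim follows.

When $\x$ is $k$-automatic, we use Theorem~\ref{thm:logic} to evaluate
$\Rank_1,\ldots,\Rank_{|A|}$, and we return the index of the first true
sentence. In particular, $\x$ has rank two if and only if it satisfies
$\Rank_2\wedge\neg\Rank_1$.
\end{proof}

Because these sentences do not depend on $\x$, they also settle the question
about suffixes.

\begin{cor}
Given $t\ge1$ and a DFAO generating a $k$-automatic sequence $\x$, one can
construct a finite automaton accepting the base-$k$ representations of those
$d$ for which $\x[d]\x[d+1]\cdots$ has rank $t$. In particular, it is decidable
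whether some suffix of $\x$ has rank $t$.
\end{cor}

\begin{proof}
In the sentence $\Rank_t\wedge\bigwedge_{1\le s<t}\neg\Rank_s$, replace every
term $\x[e]$ by $\x[d+e]$, where $d$ is a new free variable. Now apply
Theorem~\ref{thm:logic}.
\end{proof}

\end{document}
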